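\documentclass[twocolumn,prl,floatfix,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}

\title{Low self-affine exponents of fracture surfaces from the interlocking of crack faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three-dimensional elasticity predicts that a slow tensile crack with free faces is only logarithmically rough, whereas sintered glass and sandstone have roughness exponents $\zeta\simeq0.4-0.5$. The first-order path problem is solved here in closed form for a crack whose faces open freely but resist sliding. When the contact energy depends only on the direction of the displacement jump, short-range disorder produces a self-affine surface with $(\zeta+\frac12)\tan\pi\zeta=\kappa$, where $\kappa$ is the dimensionless strength of the interlocking. The exponent lies between $0$ and $1/2$ and, at fixed $\kappa$, does not depend on the grain size, toughness or disorder strength. The measured $\zeta=0.40\pm0.04$ corresponds to $1.8\le\kappa\le4.9$. The full spectrum, the amplitude and the exact stability threshold in Poisson's ratio are also obtained.
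\end{abstract}

\maketitle

The roughness of a fracture surface records how the crack front responded to the microstructure it crossed. Let $h(x,z)$ be the height, with $x$ along the direction of propagation and $z$ along the front. The surface is {\it self-affine} with exponent $\zeta$ if, at distances well above the grain size $d$,
\begin{equation}
\Delta h(\Delta{\bf r})=\big\langle[h({\bf r}+\Delta{\bf r})-h({\bf r})]^2\big\rangle^{1/2}\propto|\Delta{\bf r}|^{\zeta}.
\label{eq:def}
\end{equation}

Ponson, Auradou, Vi\'e and Hulin \cite{Ponson} measured $\zeta=0.40\pm0.04$ on sintered glass beads, with no detectable effect of porosity, bead size or crack velocity. Sandstone gives $\zeta\simeq0.5$ \cite{Boffa}. On sintered polystyrene, Cambonie {\it et al.} \cite{Cambonie} later found exponents that rise from about $0.3$ to $0.48$ with porosity. Elasticity theory \cite{Larralde,Ramanathan,Movchan} predicts instead $\Delta h^2\propto\ln\Delta r$ for a tensile crack in short-range disorder, as is seen in phase-separated glass \cite{Dalmas}. The aim of this paper is to derive a power law from the same three-dimensional elasticity and the same disorder, by changing the boundary condition on the crack faces.

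The reason for doing so is geometric. With typical constants for glass, the opening one millimeter behind the front is about $1~\mu$m, while the relief at the scale of one bead is $4-56~\mu$m \cite{Ponson}. The two faces therefore remain nested in each other. Grains are known to bridge such cracks in ceramics \cite{Swanson}, and contacts between asperities shield a crack from shear \cite{Ballarini,Evans}. Since shear is what steers the front back toward its mean plane, this shielding should roughen the surface. It will be shown to give
\begin{equation}
\left(\zeta+\tfrac12\right)\tan\pi\zeta=\kappa,\qquad 0<\zeta<\tfrac12,
\label{eq:main}
\end{equation}
where $\kappa$ is defined below. It is known that a scale-free interface law can shift the order of a tip singularity \cite{Mishuris,Brener}. The new results here are the three-dimensional weight function, the path equation, its stability and the resulting roughness.

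The solid is infinite and isotropic, with Poisson's ratio $0\le\nu<1/2$ and plane strain modulus $E'$. A semi-infinite crack grows quasistatically in mode $I$, with fracture energy $G_c$ and negligible $T$-stress. Its front is at $x=0$, and $\xi=-x$ is the distance behind it. The opening of the flat crack is $\delta=\delta_0\xi^{1/2}$, with $\delta_0^2=32G_c/\pi E'$. Let ${\bf s}=(s_x,s_z)$ be the slip, that is, the part of the displacement jump tangent to the surface $y=h(x,z)$.

Whether two matching facets interfere depends on the direction of the jump and not on its size. We therefore {\it assume} that the contact energy per unit area depends only on ${\bf s}/\delta$, and that for small angles it is $\frac12bG_c|{\bf s}|^2/\delta^2$, with $b$ a pure number. The normal traction is then of second order, so the flat crack is unaffected. The shear traction is
\begin{equation}
\bm\tau=\frac{bG_c}{\delta^2}\,{\bf s}=\frac{E'}{4}\,\frac{\kappa}{\xi}\,{\bf s},\qquad\kappa=\frac{\pi b}{8}.
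\label{eq:law}
\end{equation}
As in Refs.~\cite{Larralde,Ramanathan,Movchan}, we work to first order in $h$. In-plane distortions of the front then decouple, by the symmetry $y\to-y$.

Write the displacement as ${\bf u}^0+{\bf u}^1$, where ${\bf u}^0$ is the field of the flat crack, and denote jumps by square brackets. All the stresses $\sigma^0_{ij}$ vanish on the faces. By equilibrium, so does $\partial_y\sigma^0_{iy}$. The traction on the perturbed faces is thus $\sigma^1_{iy}$ evaluated at $y=0$. The jump across them is $\delta\,{\bf e}_y+h[\partial_y{\bf u}^0]+[{\bf u}^1]$, and $\sigma^0_{xy}=0$ gives $[\partial_yu_x^0]=-\partial_x\delta$. Projecting on the tangent plane shows that the tangential part of $[{\bf u}^1]$ is ${\bf s}+{\bf g}$, with
\begin{equation}
{\bf g}=(h\,\partial_x\delta-\delta\,\partial_xh,\;-\delta\,\partial_zh).
\label{eq:g}
\end{equation}
Both ${\bf s}$ and ${\bf g}$ are zero ahead of the front.

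By parity, $\sigma^1_{yy}=0$ on the whole plane $y=0$. The classical half-space solution then gives $\bm\tau=-\frac14E'{\cal L}({\bf s}+{\bf g})$. Here ${\cal L}$ multiplies the longitudinal part of a Fourier mode of wave vector ${\bf Q}$ by $|{\bf Q}|$, and its transverse part by $(1-\nu)|{\bf Q}|$. Hence
\begin{equation}
\left({\cal L}+\kappa/\xi\right){\bf s}={\bf f}\equiv-{\cal L}{\bf g}\qquad(\xi>0).
\label{eq:slip}
\end{equation}
The operator on the left is symmetric and positive, so the slip of finite energy is unique.

Close to the front, derivatives along $z$ are negligible and ${\cal L}$ acts on $s_x$ as $|\partial_\xi|$. The harmonic function $r^m\sin m\vartheta$ shows that, for $\xi>0$ and $|{\rm Re}\,m|<1$,
\begin{equation}
\begin{gathered}
(|\partial_\xi|+\kappa/\xi)\,\xi^m=\psi(m)\,\xi^{m-1},\\
\psi(m)=m\cot\pi m+\kappa .
\end{gathered}
\label{eq:psi}
\end{equation}
The partial fraction expansion of the cotangent shows that $\psi$ can vanish only for real $m^2$. Its only zeros in this strip are therefore $\pm\gamma$, with $1/2\le\gamma<1$. Setting $\gamma=\frac12+\zeta$ gives Eq.~(\ref{eq:main}), although $\zeta$ has still to be identified with the roughness exponent. The slip angle near the front is
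\begin{equation}
s_x/\delta\simeq\Theta(z)\,\xi^{\zeta}.
\label{eq:theta}
\end{equation}

For free faces, $\zeta=0$ and $\Theta=K_{II}/K_I$. The principle of local symmetry \cite{Goldstein}, in its disordered form \cite{Ramanathan}, equates this angle to a random angle $\eta$ imposed by the microstructure. We keep this rule and evaluate Eq.~(\ref{eq:theta}) at the grain scale:
\begin{equation}
d^{\zeta}\,\Theta=\eta(x,z)
\label{eq:rule}
\end{equation}
for every position $x$ of the front. The field $\eta$ is centered and stationary, with short-range correlations. Its spectrum $S_\eta$ is thus bounded and continuous, and we write $S_\eta(0)=\sigma^2d^2>0$. Equations (\ref{eq:law}) and (\ref{eq:rule}) define the model.

The central result is the value of $\Theta$ for a surface $h=e^{\lambda x+iqz}$ with ${\rm Re}\,\lambda\ge0$. It is $\Theta=c_\zeta M(\lambda,q)\,e^{iqz}$, where
\begin{equation}
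M=|q|^{\zeta}\left[\lambda\,P_{\zeta}\!\left(\frac{\lambda}{|q|}\right)+a\,|q|\,P_{-\zeta}\!\left(\frac{\lambda}{|q|}\right)\right],
\label{eq:M}
\end{equation}
$P_m$ is the Legendre function, and
\begin{equation}
\begin{gathered}
a=\frac{1-\nu-2\nu\gamma^2}{2\gamma\,(1-\nu+\nu\gamma)},\\
c_\zeta=\frac{\pi^{3/2}\gamma^2}{2^{\zeta}(1+\zeta)\,\Gamma(\gamma)\,|\psi'(\gamma)|\cos\pi\zeta}.
\end{gathered}
\label{eq:a}
\end{equation}
The derivation follows Bueckner's method \cite{Bueckner}. We construct a singular solution ${\bf W}$ of the homogeneous equation, express $\Theta$ as its product with ${\bf f}$, and evaluate that product. By scaling and reflection it suffices to take $q=1$.

For a field ${\bf w}(\xi)e^{iz}$ supported on the faces, let $\tilde{\bf w}(p)=\int_0^\infty{\bf w}\,e^{-p\xi}d\xi$. Its divergence and $i$ times its curl have the transforms
\begin{equation}
D_w=-p\,\tilde w_x+i\tilde w_z,\qquad C_w=\tilde w_x-p\,i\tilde w_z .
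\end{equation}
Since $|{\bf Q}|=\sqrt{1-p^2}$, the transform of ${\cal L}{\bf w}$ is given by
\begin{equation}
\begin{aligned}
(\widetilde{{\cal L}w})_x&=\frac{pD_w+(1-\nu)C_w}{\sqrt{1-p^2}},\\
i(\widetilde{{\cal L}w})_z&=\frac{D_w+(1-\nu)pC_w}{\sqrt{1-p^2}} .
\end{aligned}
\label{eq:L}
\end{equation}

Let ${\cal K}(\xi)=\pi^{-1}\sin(\pi\gamma)K_\gamma(\xi)$, where $K_\gamma$ is the modified Bessel function. The weight function is
\begin{equation}
W_x=(1-\nu){\cal K}-\nu\,\xi\,{\cal K}',\qquad iW_z=-\nu\,\xi\,{\cal K}.
\label{eq:W}
\end{equation}
To verify this, put $p=\cos\theta$. The transform of ${\cal K}$ is $F=\sin\gamma\theta/\sin\theta$. That of $\xi{\cal K}$ is $F_1=(\gamma\cos\gamma\theta-pF)/\sin^2\theta$, and that of $\xi{\cal K}'$ is $pF_1-F$. Therefore
\begin{equation}
C_W=F,\quad D_W=-\Phi,\quad\Phi=(1-\nu)pF+\nu\gamma\cos\gamma\theta .
\label{eq:DW}
\end{equation}
Equation (\ref{eq:L}) then gives, for the $x$ component of ${\cal L}{\bf W}$ and for $i$ times its $z$ component,
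\begin{equation*}
(1-\nu)\sin\gamma\theta-\nu\gamma p\,\frac{\cos\gamma\theta}{\sin\theta},\qquad-\nu\gamma\,\frac{\cos\gamma\theta}{\sin\theta}.
\end{equation*}
The transforms of ${\cal K}/\xi$ and ${\cal K}'$ are $-\gamma^{-1}\cos\gamma\theta$ and $pF$, up to constants that represent terms supported at $\xi=0$. We add $\kappa{\bf W}/\xi$, use $\kappa=-\gamma\cot\pi\gamma$, and set $\theta'=\pi-\theta$. The two components become $1/\sin\pi\gamma$ times
\begin{equation*}
(1-\nu)\cos\gamma\theta'-\nu\gamma p\,\frac{\sin\gamma\theta'}{\sin\theta'},\qquad-\nu\gamma\,\frac{\sin\gamma\theta'}{\sin\theta'}.
\end{equation*}
These are even in $\theta'$, hence analytic in $p=-\cos\theta'$ for ${\rm Re}\,p<1$, and they grow at most algebraically. They are thus transforms of fields supported on $\xi\le0$. This proves that $({\cal L}+\kappa/\xi){\bf W}=0$ on the faces. Near the front, $W_z=O(\xi^{1-\gamma})$ and $W_x\simeq w_0\xi^{-\gamma}$, with
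\begin{equation*}
w_0=(1-\nu+\nu\gamma)\,2^{\gamma-1}\,\Gamma(\gamma)\cos(\pi\zeta)/\pi .
\end{equation*}

Consider next $I=\int_0^\infty\overline{\bf W}\cdot({\cal L}+\kappa/\xi)\,{\bf s}\,d\xi$. If $s_x$ vanishes at the front with a power higher than $\gamma$, the operator can be moved onto ${\bf W}$ and $I=0$. So $I$ depends only on $\Theta$. It can be evaluated on $s_x=\delta_0\Theta\xi^\gamma$, cut off smoothly at an arbitrarily small distance, where only the leading terms of ${\bf W}$ and ${\cal L}$ contribute. For $0<m<\gamma$, Eq.~(\ref{eq:psi}) gives
\begin{equation*}
\int_0^\infty\xi^{-m}(|\partial_\xi|+\kappa/\xi)s_x\,d\xi=\psi(m)\int_0^\infty\xi^{-m-1}s_x\,d\xi .
\end{equation*}
The last integral has the pole $\delta_0\Theta/(\gamma-m)$. Letting $m\to\gamma$, we obtain
\begin{equation}
w_0\,|\psi'(\gamma)|\,\delta_0\,\Theta=I=\int_0^\infty\overline{\bf W}\cdot{\bf f}\,d\xi .
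\label{eq:recip}
\end{equation}

The right side is analytic in $\lambda$, so it is enough to compute it for $\lambda=\cos\varphi\in(0,1)$. With $c=\delta_0\sqrt\pi/2$, Eq.~(\ref{eq:g}) gives
\begin{equation*}
D_g=c\,\frac{p^2+2\lambda p+1}{(p+\lambda)^{3/2}},\qquad C_g=-\frac{2c}{(p+\lambda)^{1/2}} .
\end{equation*}
In the left half-plane, the transform of ${\cal L}{\bf g}$ is singular only on the segment $[-1,-\lambda]$, because its two square root cuts cancel beyond $-1$. For $\xi>0$, the inversion contour therefore shrinks to a loop around this segment. Put $t=-p$ and define
\begin{equation*}
{\cal J}[X]=\frac1{2\pi i}\oint\frac{X(t)\,dp}{\sqrt{(p+\lambda)(1-p^2)}} .
\end{equation*}
The integral over $\xi$ in Eq.~(\ref{eq:recip}) produces the transform of ${\bf W}$ at the point $t$. By Eq.~(\ref{eq:L}), the components combine into $D_g(p)D_W(t)+(1-\nu)C_g(p)C_W(t)$, so that
\begin{equation}
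I=c\,{\cal J}\!\left[\frac{t^2-2\lambda t+1}{\lambda-t}\,\Phi(t)+2(1-\nu)F(t)\right].
\label{eq:I}
\end{equation}

The function $\Phi\sqrt{(1-t^2)/(t-\lambda)}$ is single valued on the loop, so its derivative integrates to zero. This replaces the first term in the bracket by $-2(1-t^2)\,d\Phi/dt$. With $t=\cos\theta$, the terms in $F$ cancel and
\begin{equation*}
I=2c\gamma\,{\cal J}\big[(1-\nu)\cos\theta\cos\gamma\theta-\nu\gamma\sin\theta\sin\gamma\theta\big].
\end{equation*}
The loop can now be collapsed on the segment, where the Mehler--Dirichlet formula reads
\begin{equation*}
{\cal J}\big[\cos(m+\tfrac12)\theta\big]=\int_0^{\varphi}\frac{\cos(m+\frac12)\theta\;d\theta}{\pi\sqrt{\cos\theta-\cos\varphi}}=\frac{P_m(\lambda)}{\sqrt2}.
\end{equation*}
Since $P_{\zeta-1}=P_{-\zeta}$, it follows that
\begin{equation}
I=\frac{c\gamma}{\sqrt2}\big[(1-\nu+\nu\gamma)P_{1+\zeta}+(1-\nu-\nu\gamma)P_{-\zeta}\big].
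\label{eq:Ifinal}
\end{equation}
Equation (\ref{eq:recip}) and the recurrence $(1+\zeta)P_{1+\zeta}=2\gamma\lambda P_\zeta-\zeta P_{-\zeta}$ now give Eqs.~(\ref{eq:M}) and (\ref{eq:a}).

Two limits provide checks. For $\kappa=0$ one has $P_0=1$ and $c_0=1/2$, so that
\begin{equation*}
\frac{K_{II}}{K_I}=\frac12\left(\lambda+\frac{2-3\nu}{2-\nu}\,|q|\right)h,
\end{equation*}
which is the formula of Movchan, Gao and Willis \cite{Movchan}. For $q=0$, a direct Mellin transform of Eq.~(\ref{eq:slip}) gives $\Theta=\kappa\gamma\,\Gamma(-1-\zeta)\lambda^{1+\zeta}/|\psi'(\gamma)|$. This agrees with the limit $q\to0$ of Eq.~(\ref{eq:M}), because $P_\zeta(\lambda)\simeq(2\lambda)^\zeta\,\Gamma(\gamma)/[\sqrt\pi\,\Gamma(1+\zeta)]$ at large $\lambda$.

A steady roughness requires the flat crack to be stable, that is, $M\neq0$ for ${\rm Re}\,\lambda\ge0$ and $q\ne0$. This holds if and only if $a>0$, or
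\begin{equation}
\nu<\nu_c=\frac{2}{2+(1+2\zeta)^2}.
\label{eq:nuc}
\end{equation}
In particular, it holds for every $\kappa$ when $\nu\le1/3$. To see that the condition is necessary, note that $M(0,1)\le0$ if $a\le0$, while $M\to+\infty$ along the real axis. There is then a zero at some $\lambda\ge0$.

Conversely, let $a>0$ and ${\rm Re}\,\lambda>0$. Write $\lambda=\frac12(v+v^{-1})$ with ${\rm Re}\,v>0$. In Laplace's integral
\begin{equation*}
P_m(\lambda)=\frac1\pi\int_0^\pi\left(v\cos^2\tfrac\theta2+v^{-1}\sin^2\tfrac\theta2\right)^md\theta,
\end{equation*}
the bracket lies in the right half-plane. Hence $P_{\pm\zeta}\ne0$ and $|\arg P_{\pm\zeta}|\le\pi\zeta/2$. The argument of $\lambda P_\zeta/P_{-\zeta}$ is then less than $\pi$ in modulus, so this ratio cannot equal $-a$.

For the imaginary axis we use the relations $(1-\lambda^2)P_\zeta'=\zeta(P_{-\zeta}-\lambda P_\zeta)$ and $(1-\lambda^2)P_{-\zeta}'=\zeta(\lambda P_{-\zeta}-P_\zeta)$. They show that $P_\zeta(\lambda)P_{-\zeta}(-\lambda)+P_\zeta(-\lambda)P_{-\zeta}(\lambda)$ is constant. Its value at $\lambda=0$ is $2\sin(\pi\zeta)/\pi\zeta$. For real $\omega$ this gives
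\begin{equation}
{\rm Re}\left[M(i\omega,1)\,\overline{P_\zeta(i\omega)}\right]=a\,\frac{\sin\pi\zeta}{\pi\zeta}>0,
\label{eq:cas}
\end{equation}
which completes the proof of Eq.~(\ref{eq:nuc}).

The roughness can now be computed for $\kappa>0$ and $\nu<\nu_c$. For $q\neq0$, $1/M$ is analytic in the closed right half-plane and decays as $\lambda^{-1-\zeta}$. The response to $\eta$ is therefore causal and square integrable. By Eq.~(\ref{eq:rule}), an initially flat crack tends to a steady state with spectrum
\begin{equation}
S_h(\omega,q)=\frac{S_\eta(\omega,q)}{c_\zeta^2\,d^{2\zeta}\,|M(i\omega,q)|^2}.
\label{eq:spec}
\end{equation}
The function $|M|^2$ is homogeneous of degree $2+2\zeta$, and is continuous and positive on the unit circle. We insert Eq.~(\ref{eq:spec}) in $\Delta h^2=2\int(1-\cos{\bf Q}\cdot\Delta{\bf r})\,S_h\,d^2Q/(2\pi)^2$ and rescale ${\bf Q}$ by $|\Delta{\bf r}|$. By dominated convergence, $\Delta h/|\Delta{\bf r}|^\zeta$ has a finite, nonzero limit in every direction. This establishes Eq.~(\ref{eq:def}) with the exponent (\ref{eq:main}).

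Along the front, the amplitude is also explicit. By Eq.~(\ref{eq:cas}), $|M|^{-2}=\pi\zeta\,{\rm Re}(P_\zeta/M)/(a\sin\pi\zeta)$ for $q=1$. The function $P_\zeta/M$ is analytic in the right half-plane and behaves as $1/\lambda$ at infinity, so the integral of its real part over $\omega$ equals $\pi$. Thus
\begin{equation*}
\int\frac{d\omega}{2\pi}\,\frac1{|M(i\omega,q)|^{2}}=\frac{\pi\zeta}{2a\sin\pi\zeta}\,|q|^{-1-2\zeta}.
\end{equation*}
Integrating over $q$ gives, for $\Delta z\gg d$,
\begin{equation}
\frac{\Delta h}{d}\simeq\frac{\sigma}{c_\zeta\sin\pi\zeta}\left[\frac{\pi\zeta}{2a\,\Gamma(1+2\zeta)}\right]^{1/2}\left(\frac{\Delta z}{d}\right)^{\zeta}.
\label{eq:amp}
\end{equation}

The limiting kernel, with $\zeta=1/2$, does not require the particular law (\ref{eq:law}). Let us replace $\kappa/\xi$ by a uniform stiffness $k$, so that the front has an ordinary factor $K_{II}$. Let $\Lambda_1(p)\Lambda_1(-p)=|{\bf Q}|+k$ and $\Lambda_2(p)\Lambda_2(-p)=(1-\nu)|{\bf Q}|+k$ be the Wiener--Hopf factorizations, with $\Lambda_j$ analytic and nonzero for ${\rm Re}\,p>-1$. The weight function is then given by
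\begin{equation*}
D_W=-(p+\alpha)/\Lambda_1(p),\qquad C_W=\beta/\Lambda_2(p).
\end{equation*}
The constants are fixed by the absence of a pole of $\tilde{\bf W}$ at $p=1$ and of a pole of its traction at $p=-1$. These conditions read $(1+\alpha)\Lambda_2(1)=\beta\Lambda_1(1)$ and $(1-\alpha)\Lambda_1(1)=\beta\Lambda_2(1)$.

Long wavelengths correspond to $k\to\infty$ at $q=1$. In this limit $\Lambda_j/\sqrt k\to1$ on the loop, $\alpha\to0$ and $\beta\to1$. Up to a factor $k^{-1/2}$, we recover Eq.~(\ref{eq:DW}) with $\gamma=1$, and Eq.~(\ref{eq:Ifinal}) gives
\begin{equation*}
\frac{K_{II}}{K_I}\simeq\frac{2\sqrt2}{3\sqrt k}\;M\big|_{\zeta=1/2}\;h\qquad(|\lambda|,|q|\ll k).
\end{equation*}
Any uniform stiffness, however weak, thus leads to the kernel of exponent $1/2$ at large scales. Stability at shorter wavelengths has not been established for this second law.

\begin{table}[!h]
\begin{center}
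\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
$\zeta$ & $0$ & $0.30$ & $0.36$ & $0.40$ & $0.44$ & $0.48$ & $1/2$\\
\hline\hline
$\kappa$ & $0$ & $1.10$ & $1.83$ & $2.77$ & $4.93$ & $15.6$ & $\infty$\\
\hline
$\nu_c$ & $2/3$ & $0.44$ & $0.40$ & $0.38$ & $0.36$ & $0.34$ & $1/3$\\
\hline
$a$ & $0.78$ & $0.35$ & $0.30$ & $0.27$ & $0.24$ & $0.21$ & $0.20$\\
\hline
\end{tabular}
\caption{Values of the closed formulas for several exponents $\zeta$: ($\kappa$) interlocking strength, Eq.~(\ref{eq:main}); ($\nu_c$) stability threshold, Eq.~(\ref{eq:nuc}); ($a$) restoring coefficient for $\nu=0.2$, Eq.~(\ref{eq:a}).}
\label{tab:1}
\end{center}
\end{table}

Table~\ref{tab:1} relates these results to the measurements. The exponent varies slowly once $\kappa$ exceeds unity. The interval $0.40\pm0.04$ of Ref.~\cite{Ponson} allows $\kappa$ to change by a factor of $2.7$, so a moderate dependence of the interlocking on porosity would not have been resolved. Equation (\ref{eq:amp}) also separates the exponent from the amplitude in the way those experiments do. The normalized amplitude is proportional to the disorder strength $\sigma$, which has no effect on $\zeta$, and neither quantity depends on $d$ or $G_c$. The drift toward $0.48$ in sintered polystyrene \cite{Cambonie} and the value $0.5$ of sandstone \cite{Boffa} are compatible with increasing $\kappa$. The logarithmic roughness of Ref.~\cite{Dalmas} is the case $\kappa=0$.

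In conclusion, a quasistatic tensile crack obeying Eqs.~(\ref{eq:law}) and (\ref{eq:rule}) leaves a self-affine surface whose exponent, spectrum and amplitude are known in closed form. To our knowledge, no power law had been derived for such a crack from three-dimensional elasticity with short-range disorder. The value $0.39$ of Bonamy {\it et al.} \cite{Bonamy} is the numerical depinning exponent of a line \cite{Rosso}, and it requires a component of the disorder that is constant along $x$. The bounds $2/5\le\zeta\le1/2$ of Ref.~\cite{Dembin} concern surfaces of globally minimal energy, which involve no crack front. Neither approach gives an exponent that varies continuously with the microstructure.

The present theory has limits. The contact law is a hypothesis, and $\kappa$ and $\sigma$ have not been computed from the geometry of the beads. The value $0.40$ is therefore used to fix $\kappa$, and the linear growth of the amplitude with porosity is not derived. The model has no upper cutoff, and it gives equal exponents along and across the front. This agrees with Ref.~\cite{Cambonie} above $10\%$ porosity, but not with the anisotropy reported at lower porosity \cite{Bonamy,Cambonie}. The hypothesis can nevertheless be tested with no adjustable parameter. By Eq.~(\ref{eq:theta}), a small shear load on an open crack should produce a slip proportional to $\xi^{1/2+\zeta}$, where $\zeta$ is the exponent measured on the broken sample. For sintered glass, this means $\xi^{0.9}$ in place of the classical $\xi^{1/2}$.

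\end{document}
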